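\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RePsi}{\operatorname{Re}\Psi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An integral test for persistence and absolute continuity\\ of multilevel superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multilevel superprocess, individuals migrate and branch, the colonies that they form are themselves copied and removed, and so on through $k$ levels. When all the branching is critical, the population may or may not keep its intensity in the long run. For two levels with Brownian migration and quadratic branching, it is classical that it does so precisely in dimensions greater than four.

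We give a necessary and sufficient condition for persistence that holds for any number of levels, any L\'evy migration and any critical branching mechanisms $\psi_1,\dots,\psi_k$. No scaling, symmetry or second moment is assumed. The condition is a deterministic integral test, in which the branching appears only through the product of $k$ independent subordinators with Laplace exponents $\psi_1',\dots,\psi_k'$. When the migration has transition densities, the same test at small times decides whether the aggregated population is absolutely continuous or singular.

In particular, neither property depends on the order of the levels. On the other hand, there are two mechanisms which give local extinction when either is used at both levels, and persistence when they are used together.
\end{abstract}

\section{Introduction}

This article concerns the competition between migration and critical branching in a spatially homogeneous population. Branching gathers the mass into ever larger and rarer clumps, while migration spreads it out again. The mean density is constant in time, but it may be carried by events of vanishing probability. The population is called \emph{persistent} when no intensity is lost in this way.

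For ordinary branching systems the matter is well understood. Dawson \cite{D77} showed that the critical measure-valued diffusion with symmetric stable migration persists exactly when the migration is transient. Kallenberg \cite{K77} introduced the method of backward trees, which reduces persistence to the local finiteness of the family of a sampled individual, and a general theory is developed by Liemant et al.\ \cite{LMW88}. For $\alpha$-stable migration and $(1+\beta)$-stable branching the critical dimension is $\alpha/\beta$; see Gorostiza and Wakolbinger \cite{GW91} and Dawson and Perkins \cite{DP91}. The same number separates absolutely continuous states from singular ones; see Fleischmann \cite{F88}.

Multilevel branching was introduced by Dawson and Hochberg \cite{DH91}. Here entire colonies die or are duplicated, so that individuals no longer reproduce independently of each other. For two levels, Brownian migration and quadratic branching, Wu \cite{W94} proved local extinction when $d\le4$, and Gorostiza et al.\ \cite{GHW95} proved persistence when $d>4$. Further results on two-level systems are due to Gorostiza \cite{G96} and to Greven and Hochberg \cite{GH00}, who gave conditions for convergence to equilibrium and for its failure. Dawson et al.\ \cite{DGW01,DGW04,DGW05} related multilevel systems of finite variance to strong transience and its higher-order analogues. Path properties of the two-level process are studied in \cite{DHV95}.

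\medskip

Outside the self-similar and finite-variance settings, we know of no necessary and sufficient condition for the persistence of a system with two or more levels. One difficulty is that the backward tree of the top level is built along a trajectory of the level below, which is itself measure-valued. The resulting condition is therefore about a nonlinear functional of another superprocess.

Our purpose is to solve this problem for all L\'evy migrations, all critical branching mechanisms and any number of levels, together with the corresponding problem of absolute continuity. We work with size-biasing, as in \cite{K77,GW91} and Lyons et al.\ \cite{LPP95}. There are two new steps. The first is a two-sided inequality that replaces one level of branching by one subordinator, and which is of a form that can be iterated. The second converts the resulting $k$-fold stochastic integral into a deterministic test, without any regularity of the transition probabilities.

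The model is defined at the end of this section. Section \ref{s2} collects the known facts about superprocesses on which we rely, and Section \ref{s3} contains the main theorem and its corollaries. The two steps just mentioned are carried out in Sections \ref{s4} and \ref{s5}. The proofs are completed in Sections \ref{s6}, \ref{s7} and \ref{s8}.

\medskip

\noindent{\bf Multilevel superprocess.}
Fix $d,k\ge1$. Let $\xi$ be any L\'evy process on $\R^d$ issued from the origin. We write $\ell_t$ for the law of $\xi_t$ and $T_tf(x)=\E[f(x+\xi_t)]$, and we define $\Psi$ by $\E[\e^{\mathrm{i}z\cdot\xi_t}]=\e^{-t\Psi(z)}$. For $j=1,\dots,k$ let
\begin{equation}\label{mech}
\psi_j(\lambda)=b_j\lambda^2+\int_{(0,\infty)}(\e^{-\lambda u}-1+\lambda u)\,\pi_j(\dd u),\qquad\lambda\ge0,
\end{equation}
where $b_j\ge0$, $\int(u\wedge u^2)\pi_j(\dd u)<\infty$ and $\psi_j\not\equiv0$.

Put $E_0=\R^d$, and let $E_j$ be the Polish space of finite measures on $E_{j-1}$. Let $X^{(0)}$ be the process with semigroup $(T_t)$, and let $X^{(j)}$ be the $E_j$-valued superprocess with motion $X^{(j-1)}$ and branching mechanism $\psi_j$. This recursion makes sense because a superprocess over a Borel right process is again a Borel right process; see Fitzsimmons \cite{Fi88} and Chapter 5 of Li \cite{L11}.

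Each $\mu\in E_j$ has an \emph{aggregated measure} $\bar\mu$ on $\R^d$, defined recursively by
\[
\bar x=\delta_x\quad(x\in E_0),\qquad \bar\mu=\int_{E_{j-1}}\bar y\,\mu(\dd y)\quad(\mu\in E_j).
\]
Its total mass is denoted by $|\bar\mu|$, and $\langle f,\mu\rangle$ stands for $\int f\,\dd\mu$. As each level is critical, induction on $j$ gives
\begin{equation}\label{mean}
\mathbb{E}_\mu\big[\langle f,\bar X^{(j)}_t\rangle\big]=\langle T_tf,\bar\mu\rangle
\end{equation}
for Borel $f\ge0$.

Translation by $x\in\R^d$ induces a map $\tau_x$ on every $E_j$. We fix any $\sigma\in E_k$ with $|\bar\sigma|=1$ and start the top level from the homogeneous state
\[
\nu=\int_{\R^d}\tau_x\sigma\,\dd x .
\]
For example, when $k=2$ one may take $\nu=\int\delta_{\delta_x}\dd x$. The measure $\nu$ is a countable sum of finite measures, and the process issued from it is the corresponding sum of independent superprocesses. We call this process $X$. By \eqref{mean}, $\bar X_t$ is a stationary random measure on $\R^d$ whose intensity is Lebesgue measure.

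We say that $X$ is \emph{persistent} if $(\bar X_t(A),t\ge0)$ is uniformly integrable for every compact $A$. In that case every limit point in law of $\bar X_t$ still has Lebesgue intensity. We say that $X$ becomes \emph{locally extinct} if $\bar X_t(A)\to0$ in probability as $t\to\infty$, for every compact $A$.

Throughout, $0\cdot\infty=0$, and $c,C$ are positive finite constants whose values may change.

\section{Size-biased superprocesses}\label{s2}

In this section we consider a single level. Let $Y$ be a conservative Borel right process on a Polish space $E$, with expectation $\mathrm{E}_{r,y}$ when it starts from $y$ at time $r$. Let $\mathcal X$ be the superprocess with motion $Y$ and a branching mechanism $\psi$ of the form \eqref{mech}.

\subsection{Weighted occupation times}

The following is proved in Section 5.4 of \cite{L11}. Let $\lambda$ be a finite measure on $[0,t]$, and let $h_s(y)\ge0$ be bounded and Borel. If $\mathcal X$ starts from a finite measure $\mu$ at time $r\le t$, then
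\begin{equation}\label{occ}
\mathbb{E}_{r,\mu}\Big[\exp\Big\{-\int_{[r,t]}\langle h_s,\mathcal X_s\rangle\lambda(\dd s)\Big\}\Big]=\e^{-\langle u_r,\mu\rangle},
\end{equation}
where $u$ is the unique bounded non-negative Borel solution of
\begin{equation}\label{inteq}
u_r(y)+\int_r^t\mathrm{E}_{r,y}[\psi(u_s(Y_s))]\,\dd s=\int_{[r,t]}\mathrm{E}_{r,y}[h_s(Y_s)]\,\lambda(\dd s).
\end{equation}

\subsection{Immigration along the spine}

We need the size-biased form of \eqref{occ} when $h$ is space--time harmonic and possibly unbounded. Let $F:E\to[0,\infty]$ be Borel, and put
\[
h_r(y)=\mathrm{E}_{r,y}[F(Y_t)],\qquad L(r)=\lambda[r,t],\qquad
\Lambda=\int_{[0,t]}\langle h_r,\mathcal X_r\rangle\lambda(\dd r).
\]
Let $\mu$ be a countable sum of finite measures with $\langle h_0,\mu\rangle<\infty$. Define a measure of total mass $\langle h_0,\mu\rangle$ on the paths of $Y$ by
\[
\mathrm{Q}_\mu[\,\cdot\,]=\int\mu(\dd y)\,\mathrm{E}_{0,y}[F(Y_t)\,\cdot\,].
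\]
The next lemma is a standard form of the spine decomposition, for which see Evans \cite{E93} and Engl\"ander and Kyprianou \cite{EK04}. We include a proof because $F$ is unbounded.

\begin{lemma}\label{spine}
There is a Borel function $u:[0,t]\times E\to[0,\infty]$ such that, with $K_{r,s}=\int_r^s\psi'(u_q(Y_q))\dd q$,
\begin{equation}\label{ubounds}
L(r)\,\mathrm{E}_{r,y}\big[F(Y_t)\e^{-K_{r,t}}\big]\le u_r(y)\le L(r)h_r(y)
\end{equation}
and
\begin{equation}\label{palm}
\mathbb{E}_\mu\big[\langle F,\mathcal X_t\rangle\e^{-\Lambda}\big]=\e^{-\langle u_0,\mu\rangle}\,\mathrm{Q}_\mu\big[\e^{-K_{0,t}}\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $u^N$ solve \eqref{inteq} with $h\wedge N$ in place of $h$. By \eqref{occ}, $u^N$ increases with $N$. Call its limit $u$. The upper bound in \eqref{ubounds} follows from \eqref{inteq}. If we regard \eqref{inteq} as a linear equation with the bounded potential $\psi(u^N)/u^N\le\psi'(u)$, then the Feynman--Kac formula gives
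\[
u^N_r(y)\ge\int_{[r,t]}\mathrm{E}_{r,y}\big[(h_s(Y_s)\wedge N)\e^{-K_{r,s}}\big]\lambda(\dd s).
\]
Let $N\to\infty$. By the Markov property $h_s(Y_s)$ can then be replaced by $F(Y_t)$, and the lower bound follows since $K_{r,s}\le K_{r,t}$.

For \eqref{palm}, suppose first that $\mu$ is finite, and let $G\ge0$ be bounded and Borel. Add $\varepsilon\langle G,\mathcal X_t\rangle$ to the truncated functional $\Lambda^N=\int\langle h_r\wedge N,\mathcal X_r\rangle\lambda(\dd r)$, and let $u^{N,\varepsilon}$ be the corresponding solution of \eqref{inteq}. Subtracting the two equations gives
\[
u^{N,\varepsilon}_r(y)-u^N_r(y)=\varepsilon\,\mathrm{E}_{r,y}\big[G(Y_t)\e^{-\int_r^tc^\varepsilon_s(Y_s)\dd s}\big],
\]
where $c^\varepsilon\ge0$ is the difference quotient of $\psi$ between $u^N$ and $u^{N,\varepsilon}$. In particular $c^\varepsilon\to\psi'(u^N)$ boundedly as $\varepsilon\downarrow0$. Differentiating \eqref{occ} at $\varepsilon=0$, we get
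\[
\mathbb{E}_\mu\big[\langle G,\mathcal X_t\rangle\e^{-\Lambda^N}\big]
=\e^{-\langle u^N_0,\mu\rangle}\int\mu(\dd y)\,\mathrm{E}_{0,y}\big[G(Y_t)\e^{-\int_0^t\psi'(u^N_s(Y_s))\dd s}\big].
\]
Now let $N\to\infty$, and then $G\uparrow F$. The identity passes to countable sums of finite measures by independence.
\end{proof}

The derivative
\[
\psi_j'(\lambda)=2b_j\lambda+\int_{(0,\infty)}(1-\e^{-\lambda u})\,u\,\pi_j(\dd u)
\]
is the Laplace exponent of a non-zero subordinator $S_j$, which describes the mass that immigrates along the spine. For Borel $a:[0,t]\to[0,\infty]$ we have the exponential formula
\begin{equation}\label{expo}
\E\Big[\exp\Big\{-\int_{(0,t]}a(s)\,\dd S_j(s)\Big\}\Big]=\exp\Big\{-\int_0^t\psi_j'(a(s))\,\dd s\Big\}.
\end{equation}

\section{Integral test for the aggregated process}\label{s3}

\subsection{The test}

Take $\xi,S_1,\dots,S_k$ to be independent under $\PP$, and put
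\[
\Pi_t=S_1(t)S_2(t)\cdots S_k(t),\qquad q_t(x)=\PP(|\xi_t-x|\le1).
\]
Informally, $\Pi_t$ is the mass of those relatives of a sampled individual who separated from it, at one level or another, during the last $t$ units of time. The function $q_t$ describes how thinly this mass is spread. Our main result adds up these contributions over all scales.

\begin{theorem}\label{thm}
The following hold for every $k\ge1$, every L\'evy process $\xi$, all mechanisms of the form \eqref{mech}, and every $\sigma\in E_k$ with $|\bar\sigma|=1$.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{testinf}
\int_1^\infty\frac{\dd t}{t}\int_{\R^d}q_t(x)\,\E\big[1\wedge q_t(x)\Pi_t\big]\,\dd x<\infty,
\end{equation}
then $X$ is persistent. Otherwise $X$ becomes locally extinct.
\item[(ii)] Suppose that $\xi_t$ has a density $p_t$ for every $t>0$. If
\begin{equation}\label{testzero}
\int_0^1\frac{\dd t}{t}\int_{\R^d}p_t(x)\,\E\big[1\wedge p_t(x)\Pi_t\big]\,\dd x<\infty,
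\end{equation}
then, for each $t>0$, the measure $\bar X_t$ is almost surely absolutely continuous. Otherwise, for each $t>0$, it is almost surely singular.
\end{enumerate}
In particular, both alternatives are unaffected by a permutation of $\psi_1,\dots,\psi_k$.
\end{theorem}

\begin{remark}
Part (i) excludes a partial loss of intensity. It does not assert that $\bar X_t$ has a unique limit law in the persistent case, and we do not address that question.
\end{remark}

\subsection{Consequences}

For stable migration the spatial integral can be removed.

\begin{corollary}\label{cor1}
Let $\xi$ be isotropic $\alpha$-stable, with $0<\alpha\le2$. Then \eqref{testinf} and \eqref{testzero} are equivalent, respectively, to
\begin{equation}\label{stabletest}
\int_1^\infty\E\big[1\wedge t^{-d/\alpha}\Pi_t\big]\frac{\dd t}{t}<\infty
\qquad\text{and}\qquad
\int_0^1\E\big[1\wedge t^{-d/\alpha}\Pi_t\big]\frac{\dd t}{t}<\infty .
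\end{equation}
If moreover $\psi_j''(0+)<\infty$ for all $j\ne i$, then $X$ is persistent if and only if
\[
d>\alpha k\qquad\text{and}\qquad\int_1^\infty u^{1+\alpha/(d-\alpha(k-1))}\,\pi_i(\dd u)<\infty .
\]
\end{corollary}

If $\psi_j(\lambda)=\lambda^{1+\beta_j}$ with $0<\beta_j\le1$, then $\Pi_t$ has the law of $t^{\sum_j1/\beta_j}\Pi_1$, and $\Pi_1$ has a finite moment of some positive order. The tests \eqref{stabletest} then amount to a comparison of exponents. For instance, $\bar X_t$ has a density precisely when $d<\alpha\sum_j1/\beta_j$. For general mechanisms, however, the levels do not contribute additively to the critical dimension.

\begin{corollary}\label{cor2}
Let $k=2$, and let $\xi$ be Brownian motion in dimension $7$ or $8$. There are mechanisms $\psi^{\rm e}$ and $\psi^{\rm o}$ such that $X$ becomes locally extinct when $(\psi_1,\psi_2)$ is $(\psi^{\rm e},\psi^{\rm e})$ or $(\psi^{\rm o},\psi^{\rm o})$, but is persistent when $(\psi_1,\psi_2)=(\psi^{\rm e},\psi^{\rm o})$.
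\end{corollary}

Finally, under finite variance the test turns into a condition of Chung--Fuchs type. This agrees with the role of strong transience in \cite{GH00,DGW01,DGW04,DGW05}.

\begin{corollary}\label{cor3}
For any L\'evy migration, persistence implies that
\begin{equation}\label{CF}
\int_{|z|\le1}(\RePsi(z))^{-k}\,\dd z<\infty,
\end{equation}
and the converse holds if $\psi_j''(0+)<\infty$ for all $j$. If $\xi$ has transition densities and $\pi_j=0$ for all $j$, then \eqref{testzero} holds if and only if $\int_{\R^d}(1+\RePsi(z))^{-k}\dd z<\infty$.
\end{corollary}

\section{Some inequalities for size-biased Laplace transforms}\label{s4}

The right-hand side of \eqref{palm} contains the unknown function $u$. Our first lemma shows that $u$ may be replaced by its linear upper bound in \eqref{ubounds}, at a cost that is the same for every motion and every mechanism.

\begin{lemma}\label{onelevel}
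In the setting of Lemma \ref{spine}, let $J=\int_0^t\psi'(L(r)h_r(Y_r))\,\dd r$. Then, for every $\varepsilon>0$,
\begin{equation}\label{twosided}
\e^{-L(0)\langle h_0,\mu\rangle}\,\mathrm{Q}_\mu[\e^{-J}]
\le\mathbb{E}_\mu\big[\langle F,\mathcal X_t\rangle\e^{-\Lambda}\big]
\le\mathrm{Q}_\mu[\e^{-\varepsilon J}+\varepsilon].
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{palm} and the upper bound in \eqref{ubounds}. For the second, put $\gamma_r(y)=\mathrm{E}_{r,y}[F(Y_t)\e^{-K_{r,t}}]\le h_r(y)$. The function $\psi'$ is increasing and concave, and $\psi'(0)=0$. Together with the lower bound in \eqref{ubounds}, this shows that wherever $h_r$ is finite,
\[
\gamma_r\,\psi'(L(r)h_r)\le h_r\,\psi'(L(r)\gamma_r)\le h_r\,\psi'(u_r).
\]
As $\langle h_0,\mu\rangle<\infty$, the variable $h_r(Y_r)$ is finite almost everywhere. Two applications of the Markov property at time $r$ now give
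\begin{align*}
\mathrm{Q}_\mu\big[\e^{-K_{0,t}}\psi'(L(r)h_r(Y_r))\big]
&=\int\mu(\dd y)\,\mathrm{E}_{0,y}\big[\e^{-K_{0,r}}\gamma_r(Y_r)\psi'(L(r)h_r(Y_r))\big]\\
&\le\mathrm{Q}_\mu\big[\e^{-K_{0,r}}\psi'(u_r(Y_r))\big].
\end{align*}
Along every path, $\int_0^t\e^{-K_{0,r}}\psi'(u_r(Y_r))\dd r\le1$. Integrating in $r$, we therefore obtain
\[
\mathrm{Q}_\mu[\e^{-K_{0,t}}J]\le\mathrm{Q}_\mu[1].
\]
Finally, $1\le\e^{-\varepsilon J}+\varepsilon J$, so $\e^{-K_{0,t}}\le\e^{-\varepsilon J}+\varepsilon J\e^{-K_{0,t}}$. Insert this in \eqref{palm}.
\end{proof}

For $B\ge0$ and a Borel function $g\ge0$ on $\R^d$, write
\[
V_B(g)=\int_{\R^d}g(x)\,(1\wedge Bg(x))\,\dd x .
\]
If we split $g$ into $g^{\rm lo}=g\mathbf 1_{\{Bg\le1\}}$ and $g^{\rm hi}=g\mathbf 1_{\{Bg>1\}}$, then
\begin{equation}\label{split}
V_B(g)=B\|g^{\rm lo}\|_2^2+\|g^{\rm hi}\|_1 .
\end{equation}
The next lemma takes the place of heat kernel estimates.

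\begin{lemma}\label{smooth}
Let $U$ be a random vector with density $g$, and let $(\chi_s)$ be a measurable $\R^d$-valued process independent of $U$. Let $(\kappa_s)$ be a measurable family of probability measures on $\R^d$, and let $m$ be a measure of total mass at most $B$. Then
\[
\E\Big[1\wedge\int(g*\kappa_s)(U+\chi_s)\,m(\dd s)\Big]\le2V_B(g).
\]
In particular, for every probability measure $\kappa$,
\begin{equation}\label{conv}
V_B(g*\kappa)\le2V_B(g).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $B>0$. For every $z\in\R^d$, the Cauchy--Schwarz inequality and \eqref{split} give
\[
\int g^{\rm lo}(y)g(y+z)\,\dd y\le\|g^{\rm lo}\|_2^2+B^{-1}\|g^{\rm hi}\|_1=B^{-1}V_B(g).
\]
Hence the event $\{Bg(U)\le1\}$ contributes at most $V_B(g)$ to the expectation. Its complement has probability $\|g^{\rm hi}\|_1\le V_B(g)$. For \eqref{conv}, take $m=B\delta_0$ and $\kappa_0=\kappa$, and let $\chi_0$ have law $\kappa$.
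\end{proof}

We now remove the levels one at a time. Given a probability density $g$, let $\zeta$ have density $g$ and be independent of $\xi,S_1,\dots,S_k$. Put
\begin{equation}\label{rho}
\eta_s=\zeta+\xi_s,\qquad g_s=g*\ell_s,\qquad\rho_s=g_s(\eta_s).
\end{equation}
Thus $g_s$ is the density of $\eta_s$, and $\E[1\wedge B\rho_s]=V_B(g_s)$. For $0\le a<b$ define
\begin{equation}\label{Z}
Z(a,b)=\int_{a<s_k<\dots<s_1\le b}\rho_{s_1}\,\dd S_k(s_k)\cdots\dd S_1(s_1).
\end{equation}

\begin{proposition}\label{compare}
There are an increasing function $\omega$ with $\omega(0+)=0$, depending only on $k$, and finite random variables $N_1,\dots,N_{k-1}$, independent of $(\zeta,\xi,S_1,\dots,S_k)$ and with laws depending only on $\sigma$, for which the following holds. Let $g$ be a probability density, $f(x)=g(-x)$, $t>0$ and $W=\langle f,\bar X_t\rangle$. Then $\mathbb{E}[W]=1$,
\begin{equation}\label{upper}
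\mathbb{E}[W\e^{-W}]\le\omega\big(\E[\e^{-Z(0,t)}]\big),
\end{equation}
and, for all $\theta>0$,
\begin{equation}\label{lower}
\mathbb{E}[W(1-\e^{-\theta W})]\le\theta+\E[1\wedge\theta Z(0,t)]
+2\sum_{j=1}^{k-1}\E\big[1\wedge\theta N_j\rho_tS_{j+1}(t)\cdots S_k(t)\big].
\end{equation}
\end{proposition}

\begin{proof}
Define measures $\nu_j$ on $E_j$, $0\le j<k$, by $\nu_{k-1}=\nu$ and $\nu_{j-1}=\int\mu\,\nu_j(\dd\mu)$. Let $\nu_k$ be the unit mass at $\nu$. For each $j$ the measure $\int\bar\mu\,\nu_j(\dd\mu)$ is Lebesgue measure, and in particular so is $\nu_0$. By \eqref{mean},
\[
\mathbb{Q}_j[\,\cdot\,]=\int\nu_j(\dd\mu)\,\mathbb{E}_\mu\big[\langle f,\bar X^{(j)}_t\rangle\,\cdot\,\big]
\]
is a probability measure on the paths of $X^{(j)}$. Independently of these paths, define finite random measures on $[0,t]$ by
\[
m_k=\delta_0,\qquad m_{j-1}(\dd s)=m_j[0,s)\,\dd S_j(s).
\]
Then $m_j$ depends only on $S_{j+1},\dots,S_k$, and its total mass satisfies $|m_j|\le S_{j+1}(t)\cdots S_k(t)$. Set
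\[
\Lambda_j=\int_{[0,t]}\langle T_sf,\bar X^{(j)}_{t-s}\rangle\,m_j(\dd s),\qquad
a_j=\E\,\mathbb{Q}_j[\e^{-\theta\Lambda_j}].
\]

At the top, $a_k=\mathbb{E}[W\e^{-\theta W}]$. At the bottom, under $\mathbb{Q}_0$ the endpoint $X^{(0)}_t$ has density $f$ and is independent of the increments of $X^{(0)}$. By time reversal of these increments, the right-continuous version of $(-X^{(0)}_{t-s})_{s\le t}$ has the law of $(\eta_s)_{s\le t}$. The choice of version is immaterial, since $m_0$ is independent of the path and has no fixed atoms. As $T_sf(-y)=g_s(y)$, it follows that $a_0=\E[\e^{-\theta Z(0,t)}]$.

Now let $1\le j\le k$ and condition on $m_j$. We apply Lemma \ref{onelevel} with $Y=X^{(j-1)}$, $\psi=\psi_j$, $F(y)=\langle f,\bar y\rangle$, and $\lambda$ the image of $\theta m_j$ under $s\mapsto t-s$. By \eqref{mean}, $h_r(y)=\langle T_{t-r}f,\bar y\rangle$. Hence $\Lambda=\theta\Lambda_j$, and $\langle h_0,\mu\rangle$ equals $H(\mu):=\langle T_tf,\bar\mu\rangle$, which is finite for $\nu_j$-almost every $\mu$. Moreover $\int\nu_j(\dd\mu)\mathrm{Q}_\mu=\mathbb{Q}_{j-1}$, and
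\[
J=\int_0^t\psi_j'\big(\theta\,m_j[0,s)\,\langle T_sf,\bar X^{(j-1)}_{t-s}\rangle\big)\,\dd s .
\]
By \eqref{expo}, $\e^{-J}$ is the result of averaging $\e^{-\theta\Lambda_{j-1}}$ over $S_j$. We integrate \eqref{twosided} over $\mu$ and $m_j$, using Jensen's inequality on the right. For $0<\varepsilon\le1$ this gives
\begin{equation}\label{recursion}
a_{j-1}-e_j\le a_j\le a_{j-1}^{\,\varepsilon}+\varepsilon,\qquad\text{where}\quad
e_j=\int\nu_j(\dd\mu)\,H(\mu)\,\E\big[1\wedge\theta|m_j|H(\mu)\big].
\end{equation}
Taking $\theta=1$ proves \eqref{upper}, with $\omega$ the $k$-fold iterate of $a\mapsto\inf_{0<\varepsilon\le1}(a^\varepsilon+\varepsilon)$.

It remains to bound the $e_j$. Since $H(\nu)=1$, we have $e_k\le\theta$. For $1\le j<k$ we have $\nu_j=\int\tau_x\sigma_j\,\dd x$, where $\sigma_j$ is obtained from $\sigma$ in the same way as $\nu_j$ from $\nu$. The measure $|\bar\mu|\,\sigma_j(\dd\mu)$ is a probability measure, under which $0<|\bar\mu|<\infty$ almost surely. Let $N_j$ have the law of $|\bar\mu|$ under it. Writing $\kappa_\mu=\bar\mu/|\bar\mu|$, we have $H(\tau_x\mu)=|\bar\mu|\,(g_t*\kappa_\mu)(-x)$. Therefore, by \eqref{conv},
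\[
e_j=\int|\bar\mu|\,\sigma_j(\dd\mu)\,\E\big[V_{\theta|m_j||\bar\mu|}(g_t*\kappa_\mu)\big]
\le2\,\E\big[1\wedge\theta N_j|m_j|\rho_t\big].
\]
Since $1-a_k\le1-a_0+\sum_je_j$ by \eqref{recursion}, we obtain \eqref{lower}.
\end{proof}

\section{Some iterated stochastic integrals}\label{s5}

In view of Proposition \ref{compare}, we have to decide when the integral \eqref{Z} is finite. We treat two cases together.
\begin{itemize}
\item In the \emph{large-time case} we use \eqref{rho} with $g=w$, where $w(x)=\pi^{-d}\prod_{i=1}^d(1+x_i^2)^{-1}$. The inequality $1+(x+y)^2\le2(1+x^2)(1+y^2)$ for real $x,y$ shows that
\begin{equation}\label{peetre}
g_s(x)\le2^d\prod_{i=1}^d(1+y_i^2)\;g_s(x+y),\qquad x,y\in\R^d,\ s\ge0 .
\end{equation}
\item In the \emph{small-time case} $\xi$ has transition densities, of which we fix a finite, jointly measurable version. We take $\zeta=0$, $g_s=p_s$ and $\rho_s=p_s(\xi_s)$ for $s>0$.
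\end{itemize}
In both cases $\eta_s$ has density $g_s$, and $g_s=g_r*\ell_{s-r}$ almost everywhere when $0<r<s$. The exceptional null sets can be ignored, by Fubini's theorem and the independence of $\eta$ and the subordinators. Put
\[
v(t)=\E[1\wedge\rho_t\Pi_t]=\E[V_{\Pi_t}(g_t)].
\]

\begin{proposition}\label{series}
\begin{enumerate}
\item[(a)] In the large-time case, if $\int_1^\infty v(t)\,\dd t/t<\infty$, then $v(t)\to0$ as $t\to\infty$ and $Z(0,\infty)<\infty$ almost surely. Otherwise $Z(0,\infty)=\infty$ almost surely.
\item[(b)] In the small-time case, let $0<b<\infty$. If $\int_0^1v(t)\,\dd t/t<\infty$, then $v(t)\to0$ as $t\to0$ and $Z(0,b)<\infty$ almost surely. Otherwise $Z(0,b)=\infty$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
For an integer $l\ge1$, cut $(0,lt]$ into $l$ equal intervals and expand the product $\Pi_{lt}$. This writes it as a sum of $l^k$ variables, each with the law of $\Pi_t$. Since $x\mapsto1\wedge x$ is subadditive,
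\begin{equation}\label{doubling}
\E[1\wedge a\Pi_{lt}]\le l^k\,\E[1\wedge a\Pi_t],\qquad a\ge0 .
\end{equation}
Together with \eqref{conv}, this shows that $v(s)\le2^{k+1}v(t)$ whenever $t\le s\le2t$. Consequently the integral in (a) is finite if and only if $\sum_{n\ge1}v(2^n)<\infty$, and the integral in (b) is finite if and only if $\sum_{n\le-1}v(2^n)<\infty$. The two claims that $v(t)\to0$ follow as well. Let $I_n=(2^n,2^{n+1}]$ for $n\in\mathbb{Z}$.

\medskip

\emph{Convergence.} Write $Z(0,b)=\int_{(0,b]}\rho_s\,M(\dd s)$, where $M$ depends only on the subordinators and $M(0,t]\le\Pi_t$. Condition on the subordinators, and apply Lemma \ref{smooth} with $U=\eta_{2^n}$, $\chi_s=\xi_s-\xi_{2^n}$ and $\kappa_s=\ell_{s-2^n}$. For $\theta>0$ we get
\[
\E\Big[1\wedge\theta\int_{I_n}\rho\,\dd M\Big]\le2\,\E\big[1\wedge\theta\rho_{2^n}\Pi_{2^{n+1}}\big].
\]
Letting $\theta\downarrow0$ shows that each $\int_{I_n}\rho\,\dd M$ is almost surely finite. When $\theta=1$, the right-hand side is at most $2^{k+1}v(2^n)$. So if the relevant series $\sum v(2^n)$ converges, then $\sum\int_{I_n}\rho\,\dd M$ over the same indices converges almost surely. This gives the finiteness in (b). It also gives the finiteness in (a), where $\rho$ is bounded and hence $Z(0,2)<\infty$.

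\medskip

\emph{Divergence.} Let $Z_n=Z(2^n,2^{n+1})$. It suffices to show that $\sum Z_n=\infty$ almost surely when the relevant series $\sum v(2^n)$ diverges. Write $Z_n=\int_{I_n}\rho\,\dd M_n$, where $M_n$ depends only on the increments of the subordinators during $I_n$, and let $B_n$ be the total mass of $M_n$. Then $B_n$ is at most a variable with the law of $\Pi_{2^n}$. It is also at least a variable with the law of $\Pi_{2^n/k}$, as we see by confining $s_k,\dots,s_1$ to $k$ consecutive subintervals of $I_n$ of equal length.

We first bound $\E[1\wedge Z_n]$ from below. Let $t=2^{n+1}$ and $s\in I_n$. For Borel $G\ge0$,
\[
\E\big[G(\eta_t)\rho_t/\rho_s\big]=\int_{\{g_s>0\}}\E\big[(Gg_t)(y+\xi_{t-s})\big]\dd y\le\int Gg_t=\E[G(\eta_t)].
\]
That is, $\E[\rho_t/\rho_s\mid\eta_t]\le1$. Given $\eta_t$ and the subordinators, Markov's inequality therefore shows that $\int\rho^{-1}\dd M_n\le2B_n/\rho_t$ with probability at least $1/2$. On that event, the Cauchy--Schwarz inequality gives $Z_n\ge B_n\rho_t/2$. Using \eqref{doubling} with $l=2k$, we conclude that
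\begin{equation}\label{first}
\E[1\wedge Z_n]\ge\tfrac14\,\E[1\wedge B_n\rho_t]\ge\tfrac14(2k)^{-k}v(2^{n+1}).
\end{equation}

Next, let $(\mathcal G_r)$ be the filtration of $(\eta,S_1,\dots,S_k)$. We claim that, for $r=2^{n-1}$,
\begin{equation}\label{second}
\E[1\wedge Z_n\mid\mathcal G_r]\le2^{k+1}8^d\,v(r).
\end{equation}
In the small-time case, condition on $\mathcal G_r$ and on the subordinators, and apply Lemma \ref{smooth} with
\[
U=\xi_{2r}-\xi_r,\qquad\chi_s=\eta_r+\xi_s-\xi_{2r},\qquad\kappa_s=\ell_{s-r}.
\]
Here $U$ has density $g_r$. Since $B_n$ is independent of $\mathcal G_r$, the left-hand side of \eqref{second} is at most $2\E[V_{B_n}(g_r)]\le2^{k+1}v(r)$. In the large-time case, we first add to $U$ an independent vector $\zeta'$ with density $w$, so that again $U$ has density $g_r$. The same bound then holds with $g_s(\eta_s+\zeta')$ in place of $\rho_s$. By \eqref{peetre}, $\rho_s\le4^dg_s(\eta_s+\zeta')$ on the event $\{\zeta'\in[-1,1]^d\}$, which has probability $2^{-d}$. This proves \eqref{second}.

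Let $\Sigma_N=\sum(1\wedge Z_n)$ and $A_N=\sum v(2^n)$, where $1\le n\le N$ in (a) and $-N\le n\le-1$ in (b). By assumption $A_N\to\infty$. As $v\le1$, \eqref{first} gives $\E[\Sigma_N]\ge c(A_N-1)$. If $m\le n-2$ then $Z_m$ is $\mathcal G_{2^{n-1}}$-measurable, so \eqref{second} gives
\[
\E[\Sigma_N^2]\le3\,\E[\Sigma_N]+C(A_N+1)\,\E[\Sigma_N].
\]
Thus $\E[\Sigma_N]\to\infty$ and $\E[\Sigma_N^2]\le C\,\E[\Sigma_N]^2$ for large $N$. By the Paley--Zygmund inequality, the event $\{\sum Z_n=\infty\}$ has positive probability.

In (b) this event belongs to the germ $\sigma$-field of the L\'evy process $(\xi,S_1,\dots,S_k)$, and Blumenthal's zero--one law applies. In (a), fix any $r>0$. By \eqref{peetre}, the ratio $\rho_s/g_s(\xi_s-\xi_r)$ is bounded away from zero and infinity, uniformly in $s\ge r$, by constants that depend only on $\eta_r$. Hence the event is determined by the increments of $(\xi,S_1,\dots,S_k)$ after time $r$, and Kolmogorov's zero--one law applies.
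\end{proof}

\section{Proof of Theorem \ref{thm} (i): persistence}\label{s6}

We work in the large-time case, and begin by identifying the test. Note that $g\le C\tilde g$, with $C\ge1$, implies $V_B(g)\le C^2V_B(\tilde g)$. Let $\varphi$ be any probability density with $\varphi\le Cw$. By \eqref{peetre} we also have $w\le C\,\varphi*w$. Convolving both inequalities with $\ell_t$ and using \eqref{conv}, we find that
\begin{equation}\label{choice}
c\,V_B(g_t)\le V_B(\varphi*\ell_t)\le C\,V_B(g_t),\qquad B,t\ge0 .
\end{equation}
When $\varphi$ is uniform on the unit ball, $\varphi*\ell_t$ is a constant multiple of $q_t$. Hence \eqref{testinf} is equivalent to $\int_1^\infty v(t)\,\dd t/t<\infty$.

Let $W_t=\langle w,\bar X_t\rangle$. For each compact $A$ we have $\bar X_t(A)\le CW_t$, so it is enough to study $W_t$.

Suppose that \eqref{testinf} holds. By Proposition \ref{series}, $Z(0,t)\le Z(0,\infty)<\infty$, and $\rho_t\Pi_t\to0$ in probability as $t\to\infty$. Each $S_i(t)$ tends to infinity, so for $1\le j<k$ the variable $N_j\rho_tS_{j+1}(t)\cdots S_k(t)$ also tends to zero in probability. On a bounded time interval it is dominated by a finite random variable, because $\rho_t\le\|w\|_\infty$. These variables therefore form a tight family, and \eqref{lower} gives
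\[
\lim_{\theta\downarrow0}\ \sup_{t>0}\ \mathbb{E}\big[W_t(1-\e^{-\theta W_t})\big]=0 .
\]
The expectation is at least $(1-\e^{-1})\,\mathbb{E}[W_t;W_t>1/\theta]$. Hence $(W_t)$ is uniformly integrable, and $X$ is persistent.

Suppose instead that \eqref{testinf} fails. Then $Z(0,t)\uparrow\infty$ almost surely, so $\mathbb{E}[W_t\e^{-W_t}]\to0$ by \eqref{upper}. Since $\mathbb{E}[W_t]=1$, for $0<\delta<R$ we have
\begin{equation}\label{tozero}
\mathbb{P}(W_t\ge\delta)\le R^{-1}+\delta^{-1}\e^R\,\mathbb{E}[W_t\e^{-W_t}].
\end{equation}
Thus $W_t\to0$ in probability, and $X$ becomes locally extinct.\hfill$\square$

\section{Proof of Theorem \ref{thm} (ii): absolute continuity}\label{s7}

We now work in the small-time case, where \eqref{testzero} reads $\int_0^1v(t)\,\dd t/t<\infty$. Fix $t>0$, and for $0<\varepsilon\le1$ let
\[
D_\varepsilon(x)=\int p_\varepsilon(x-y)\,\bar X_t(\dd y).
\]
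By stationarity, the law of $D_\varepsilon(x)$ does not depend on $x$. Proposition \ref{compare} with $g=p_\varepsilon$ applies to $W=D_\varepsilon(0)$. For this choice of $g$, the process $\zeta+\xi_s$ has the law of $\xi_{\varepsilon+s}$. Since the subordinators have stationary increments, the integral in \eqref{upper} and \eqref{lower} has the law of the small-time variable $Z(\varepsilon,t+\varepsilon)$. Note that
\[
Z(\varepsilon,t)\le Z(\varepsilon,t+\varepsilon)\le Z(0,t+1),
\]
where the first inequality is for $\varepsilon<t$.

Suppose that \eqref{testzero} holds. Then $Z(0,t+1)<\infty$ almost surely. By \eqref{conv}, the $j$th expectation in the sum in \eqref{lower} is at most
\[
2\,\E\big[V_{\theta N_jS_{j+1}(t)\cdots S_k(t)}(p_t)\big],
\]
which does not depend on $\varepsilon$ and tends to zero with $\theta$. As in Section \ref{s6}, the family $(D_\varepsilon(0),0<\varepsilon\le1)$ is uniformly integrable. Choose a function $\Phi\ge0$ with $\Phi(x)/x\to\infty$ and $\sup_\varepsilon\mathbb{E}[\Phi(D_\varepsilon(0))]<\infty$, and let $A$ be an open ball. By Fatou's lemma,
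\[
\liminf_{n\to\infty}\int_A\Phi(D_{1/n}(x))\,\dd x<\infty\qquad\text{almost surely.}
\]
So, almost surely, some subsequence of $(D_{1/n})$ is uniformly integrable with respect to Lebesgue measure on $A$. For every open $O\subset A$, another application of Fatou's lemma gives
\[
\bar X_t(O)\le\liminf_{n\to\infty}\int\PP(y+\xi_{1/n}\in O)\,\bar X_t(\dd y)=\liminf_{n\to\infty}\int_OD_{1/n}(x)\,\dd x .
\]
It follows that $\bar X_t(O)$ tends to zero with the volume of $O$. Hence $\bar X_t$ is absolutely continuous on $A$, and $A$ was arbitrary.

Suppose instead that \eqref{testzero} fails. Then $Z(\varepsilon,t)\uparrow\infty$ almost surely as $\varepsilon\downarrow0$. By \eqref{upper} and the estimate \eqref{tozero}, $D_\varepsilon(0)\to0$ in probability. Hence $\mathbb{E}\int_A(1\wedge D_\varepsilon(x))\,\dd x\to0$ for every ball $A$. Let $D$ be the density of the absolutely continuous part of $\bar X_t$, and put $D^A=(1\wedge D)\mathbf 1_A$. Then $1\wedge D_\varepsilon\ge p_\varepsilon*D^A$, and $p_\varepsilon*D^A\to D^A$ in $L^1(\R^d)$. Therefore $D^A=0$ almost everywhere, almost surely, and $\bar X_t$ is singular.\hfill$\square$

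\section{Proof of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}}\label{s8}

By the law of large numbers, $S_j(t)/t\to\psi_j''(0+)\in(0,\infty]$. Hence $\PP(S_j(t)\ge ct)\ge c$ for all $t\ge1$, if $c$ is small enough. Combining this with Jensen's inequality, we have
\begin{equation}\label{linear}
c\,(1\wedge at)\le\E[1\wedge aS_j(t)]\le1\wedge\psi_j''(0+)at,\qquad a\ge0,\ t\ge1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $t\ge1$ in the large-time case and $t\le1$ in the small-time case. By scaling, $\rho_t\le Ct^{-d/\alpha}$, and there is an $R$ such that $\PP(|\eta_t|>Rt^{1/\alpha})\le1/4$. Since $\eta_t$ has density $g_t$,
\[
\PP\big(\rho_t<\delta t^{-d/\alpha},\ |\eta_t|\le Rt^{1/\alpha}\big)\le C\delta R^d .
\]
So $\PP(\rho_t\ge\delta t^{-d/\alpha})\ge1/2$ for some $\delta>0$. Thus $v(t)$ is comparable to $\E[1\wedge t^{-d/\alpha}\Pi_t]$, which gives \eqref{stabletest}.

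For the second claim put $b=d/\alpha-k+1$. By \eqref{linear}, each $S_j(t)$ with $j\ne i$ may be replaced by $t$. Since $1\wedge x$ is comparable to $1-\e^{-x}$, formula \eqref{expo} turns the test into
\[
\int_1^\infty(1\wedge r(t))\frac{\dd t}{t}<\infty,\qquad\text{where } r(t)=t\psi_i'(t^{-b}).
\]
If $b\le1$, then $r(t)\ge\psi_i'(1)>0$ by concavity, and the test fails. Let $b>1$. As $r(s)\le2r(t)$ for $t\le s\le2t$, the test forces $r(t)\to0$. It is therefore equivalent to $\int_1^\infty\psi_i'(t^{-b})\dd t<\infty$. The claim follows because $\int_1^\infty(1-\e^{-ut^{-b}})\dd t$ is comparable to $u\wedge u^{1/b}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $t_n=2^{n!}$ for $n\ge1$. Define $\psi^{\rm e}$ and $\psi^{\rm o}$ by \eqref{mech}, with no quadratic term and with L\'evy measure $\sum t_n^{-3}\delta_{t_n^2}$, the sum being over even and odd $n$ respectively. The corresponding subordinators are $S^{\rm e}=\sum_{n\text{ even}}t_n^2P_n$ and $S^{\rm o}=\sum_{n\text{ odd}}t_n^2P_n$, where the $P_n$ are independent Poisson processes of rates $1/t_n$. Put $a=d/2\in(3,4]$.

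Suppose that the same mechanism is used at both levels, and let $n$ have the matching parity. For $t\in[t_n,2t_n]$ we have $\Pi_t\ge t_n^4$ with probability at least $(1-\e^{-1})^2$. Since $a\le4$, the first integral in \eqref{stabletest} diverges.

For the mixed pair, $\Pi_t\le\sum_nt_n^2P_n(t)\sum_{m<n}t_m^2P_m(t)$. The inner sum has mean $t\sum_{m<n}t_m\le2t\,t_n^{1/n}$. Using subadditivity in $P_n(t)$ and Jensen's inequality for the inner sum, we get
\[
\E[1\wedge t^{-a}\Pi_t]\le\sum_n\frac{t}{t_n}\big(1\wedge2t^{1-a}t_n^{2+1/n}\big).
\]
The integral of the right-hand side against $\dd t/t$ is at most $C\sum_nt_n^{-1+(2+1/n)/(a-1)}$. This is finite because $a>3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Suppose that $X$ is persistent. In the large-time case, \eqref{linear} gives $V_{t^k}(g_t)\le Cv(t)$ for $t\ge1$, and $v(t)\to0$ by Proposition \ref{series}. Let
\[
\Gamma_t=\{z:|z|\le1,\ t\RePsi(z)\le1\}.
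\]
The Fourier transform of $w$ is $\exp\{-\sum_i|z_i|\}$, so $|\widehat{g_t}|\ge\e^{-d-1}$ on $\Gamma_t$. Split $g_t$ as in \eqref{split}, with $B=t^k$. For large $t$ we have $\|g_t^{\rm hi}\|_1\le\frac12\e^{-d-1}$, so the Fourier transform of $g_t^{\rm lo}$ has modulus at least $\frac12\e^{-d-1}$ on $\Gamma_t$. By Plancherel's theorem, the volume of $\Gamma_t$ then satisfies
\[
|\Gamma_t|\le C\|g_t^{\rm lo}\|_2^2\le Ct^{-k}v(t).
\]
The integral in \eqref{CF} equals $k\int_0^\infty t^{k-1}|\Gamma_t|\,\dd t$, and so it is finite.

Conversely, suppose that \eqref{CF} holds and that all the variances are finite. In \eqref{choice}, take for $\varphi$ a product of Fej\'er densities whose Fourier transform vanishes outside the unit ball. By \eqref{linear} and Plancherel's theorem, for $t\ge1$,
\[
v(t)\le Ct^k\|\varphi*\ell_t\|_2^2\le Ct^k\int_{|z|\le1}\e^{-2t\RePsi(z)}\dd z .
\]
The right-hand side is integrable against $\dd t/t$ by \eqref{CF}.

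Finally, suppose that $\xi$ has densities and that every $\pi_j$ vanishes. In the small-time case $v(t)=V_{ct^k}(p_t)\le Ct^k\int_{\R^d}\e^{-2t\RePsi(z)}\dd z$, which shows that the stated condition implies \eqref{testzero}. Conversely, if \eqref{testzero} holds, then $v(t)\to0$ as $t\to0$. The splitting argument above, applied to $p_t$, gives $|\{t\RePsi\le1\}|\le Ct^{-k}v(t)$ for small $t$. These sets decrease as $t$ increases, and hence
\[
\int_{\R^d}(1+\RePsi(z))^{-k}\dd z\le k\int_0^1t^{k-1}\,|\{t\RePsi\le1\}|\,\dd t<\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{D77} Dawson, D. A. (1977). The critical measure diffusion process. \emph{Z. Wahrscheinlichkeitsth.} {\bf 40}, 125--145.

\bibitem{DGW01} Dawson, D. A., Gorostiza, L. G. and Wakolbinger, A. (2001). Occupation time fluctuations in branching systems. \emph{J. Theoret. Prob.} {\bf 14}, 729--796.

\bibitem{DGW04} Dawson, D. A., Gorostiza, L. G. and Wakolbinger, A. (2004). Hierarchical equilibria of branching populations. \emph{Electron. J. Prob.} {\bf 9}, 316--381.

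\bibitem{DGW05} Dawson, D. A., Gorostiza, L. G. and Wakolbinger, A. (2005). Degrees of transience and recurrence and hierarchical random walks. \emph{Potential Anal.} {\bf 22}, 305--350.

\bibitem{DH91} Dawson, D. A. and Hochberg, K. J. (1991). A multilevel branching model. \emph{Adv. Appl. Prob.} {\bf 23}, 701--715.

\bibitem{DHV95} Dawson, D. A., Hochberg, K. J. and Vinogradov, V. (1995). On path properties of super-2 processes II. In \emph{Stochastic Analysis} (Proc. Sympos. Pure Math. {\bf 57}). American Mathematical Society, Providence.

\bibitem{DP91} Dawson, D. A. and Perkins, E. A. (1991). Historical processes. \emph{Mem. Amer. Math. Soc.} {\bf 93}, no. 454.

\bibitem{EK04} Engl\"ander, J. and Kyprianou, A. E. (2004). Local extinction versus local exponential growth for spatial branching processes. \emph{Ann. Prob.} {\bf 32}, 78--99.

\bibitem{E93} Evans, S. N. (1993). Two representations of a conditioned superprocess. \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 123}, 959--971.

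\bibitem{Fi88} Fitzsimmons, P. J. (1988). Construction and regularity of measure-valued Markov branching processes. \emph{Israel J. Math.} {\bf 64}, 337--361.

\bibitem{F88} Fleischmann, K. (1988). Critical behavior of some measure-valued processes. \emph{Math. Nachr.} {\bf 135}, 131--147.

\bibitem{G96} Gorostiza, L. G. (1996). Asymptotic fluctuations and critical dimension for a two-level branching system. \emph{Bernoulli} {\bf 2}, 109--132.

\bibitem{GHW95} Gorostiza, L. G., Hochberg, K. J. and Wakolbinger, A. (1995). Persistence of a critical super-2 process. \emph{J. Appl. Prob.} {\bf 32}, 534--540.

\bibitem{GW91} Gorostiza, L. G. and Wakolbinger, A. (1991). Persistence criteria for a class of critical branching particle systems in continuous time. \emph{Ann. Prob.} {\bf 19}, 266--288.

\bibitem{GH00} Greven, A. and Hochberg, K. J. (2000). New behavioral patterns for two-level branching systems. In \emph{Stochastic Models} (CMS Conf. Proc. {\bf 26}). American Mathematical Society, Providence.

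\bibitem{K77} Kallenberg, O. (1977). Stability of critical cluster fields. \emph{Math. Nachr.} {\bf 77}, 7--43.

\bibitem{L11} Li, Z. (2011). \emph{Measure-Valued Branching Markov Processes}. Springer, Heidelberg.

\bibitem{LMW88} Liemant, A., Matthes, K. and Wakolbinger, A. (1988). \emph{Equilibrium Distributions of Branching Processes}. Akademie-Verlag, Berlin.

\bibitem{LPP95} Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Prob.} {\bf 23}, 1125--1138.

\bibitem{W94} Wu, Y. (1994). Asymptotic behavior of the two level measure branching process. \emph{Ann. Prob.} {\bf 22}, 854--874.

\end{thebibliography}

\end{document}
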